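\documentclass[a4paper]{article}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the structure theorem for graphs \\ with no induced five-vertex path or antipath}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Chudnovsky, Esperet, Lemoine, Maceli, Maffray and Penev
showed that the $\{P_5,\overline{P_5}\}$-free graphs are exactly the
graphs that can be built from pentagons and split graphs by
substitution, split unification, and split unification in the
complement.  We give a short proof of their theorem.  The required
decomposition is read off from a single set: a largest set that, in
the graph or in its complement, is connected and anticomplete to an
edge.
\end{abstract}

\section{Introduction}

Graphs are finite and simple throughout.  We write $P_n$ and $C_n$ for
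the $n$-vertex path and cycle, and $\overline{G}$ for the complement
of $G$.  A \emph{pentagon} is a $C_5$.  Note that $\overline{P_5}$ is
a five-cycle with exactly one chord.  A graph \emph{contains} $F$ if
it has an induced subgraph isomorphic to $F$, and is \emph{$F$-free}
otherwise; it is \emph{$\mathcal{F}$-free} if it contains no member of
the family $\mathcal{F}$.

The structure of $\{P_5,\overline{P_5}\}$-free graphs was determined
by Chudnovsky, Esperet, Lemoine, Maceli, Maffray and
Penev~\cite{CELMMP}.  The hard part of their theorem is to show that
if a prime $\{P_5,\overline{P_5},C_5\}$-free graph is not split, then
it or its complement has a partition called a ``split divide''.  We
know of two proofs of this.

-- The proof of Chudnovsky, Maceli and Penev~\cite{CMP}, in one of the
two manuscripts that were merged into~\cite{CELMMP}, starts from a
theorem of Chudnovsky and Maceli~\cite{CM} on simplicial vertices.  It
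derives a skew partition from that theorem and then analyzes the
partition through a series of lemmas.

-- The proof in~\cite{CELMMP} is shorter.  It takes a maximal set that
has two components with at least two vertices each, and establishes a
nine-part description of the graph around this set.  If the remaining
vertices form a clique, a split divide is immediate.  If they do not,
a second extremal choice and a second construction produce a split
divide of the complement.

Our purpose is to show that a different extremal choice makes both the
nine-part description and the second construction unnecessary.

We use the terminology of~\cite{CELMMP}.  Let $G$ be a graph and
$S\subseteq V(G)$.  The subgraph induced by $S$ is $G[S]$, the graph
obtained by deleting $S$ is $G\setminus S$, and $N(S)$ consists of the
vertices outside $S$ with a neighbor in $S$.  A vertex outside $S$ is
\emph{complete} to $S$ if it is adjacent to all of $S$,
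\emph{anticomplete} to $S$ if it is adjacent to none of $S$, and
\emph{mixed} on $S$ otherwise.  A set is complete (anticomplete) to
$S$ if all its vertices are.  A non-empty set $S$ is \emph{connected}
if $G[S]$ is connected, and \emph{anticonnected} if $\overline{G}[S]$
is connected.  The \emph{components} and \emph{anticomponents} of $S$
are its maximal connected and maximal anticonnected subsets.  A set is
\emph{big} if it has two or more vertices.

A non-empty set on which no vertex is mixed is \emph{homogeneous}; it
is \emph{proper} if it is big and different from $V(G)$.  Graphs
without proper homogeneous sets are \emph{prime}.  Primeness is
invariant under complementation, and $P_5$, $\overline{P_5}$ and $C_5$
are prime.  The \emph{substitution} of a graph $H$ for a vertex $x$ of
another graph replaces $x$ by a copy of $H$, and makes this copy
complete to the neighbors of $x$ and anticomplete to the other
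vertices.  A graph with a proper homogeneous set $S$ arises by
substitution from two smaller induced subgraphs, namely $G[S]$ and the
graph obtained by deleting all but one vertex of $S$.  Here and below,
\emph{smaller} means having fewer vertices.

As in~\cite{CELMMP}, pentagons are handled by a theorem of Fouquet.

\begin{theorem}[\cite{Fouquet}]\label{thm:fouquet}
A prime $\{P_5,\overline{P_5}\}$-free graph that contains $C_5$ is a
pentagon.
\end{theorem}

This and the characterization of split graphs
(Theorem~\ref{thm:folham}) are the only results that we use without
proof; both are also quoted in~\cite{CELMMP}.

Section~\ref{sec:lemmas} contains two small known lemmas.  The new
argument is the proof of Theorem~\ref{thm:decomp} in
Section~\ref{sec:sdiv}.  Growing a set until every remaining vertex
has a neighbor in each big component is an idea from~\cite{CMP,CELMMP},
and our partition resembles the one in the clique case
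of~\cite{CELMMP}.  The difference is that we maximize the size of
\emph{one} component $X$, over $G$ and $\overline{G}$ at the same
time, and then decompose along \emph{another} component $A$.  The
vertices mixed on $A$ must then form a clique, because two
non-adjacent ones would give a set larger than $X$ in the complement.
Sections~\ref{sec:sunif} and~\ref{sec:main} deduce the structure
theorem (Theorems~\ref{thm:main} and~\ref{thm:cor}).  These two short
sections follow~\cite{CELMMP}, and are included to make the proof
complete.

\section{$\{P_5,\overline{P_5},C_5\}$-free graphs}\label{sec:lemmas}

A \emph{split graph} is a graph whose vertex-set is the union of a
clique and a stable set.  We need the following theorem of F\"oldes
and Hammer.

\begin{theorem}[\cite{FH}]\label{thm:folham}
The split graphs are exactly the $\{C_4,\overline{C_4},C_5\}$-free
graphs.
\end{theorem}

Observe that if $v$ is mixed on a connected set $S$, then some edge of
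$G[S]$ joins a neighbor of $v$ to a non-neighbor of $v$.  The first
lemma, which appears in~\cite{CM}, follows at once.

\begin{lemma}\label{lem:mixed}
Let $S,S'$ be disjoint sets of vertices in a
$\{P_5,\overline{P_5}\}$-free graph.  Suppose that they are connected
and anticomplete to each other, or anticonnected and complete to each
other.  Then no vertex is mixed on both.
\end{lemma}
\noindent{\it Proof.} By complementation it suffices to treat the
first case.  A vertex mixed on both sets is adjacent to exactly one
end of an edge in $S$, and to exactly one end of an edge in $S'$.
These five vertices induce a $P_5$.  $\Box$

\medskip

The second lemma and the idea of its proof are
from~\cite[Lemma~2.2]{CELMMP}.

\begin{lemma}\label{lem:dom}
Let $S$ be a connected set in a $\{P_5,\overline{P_5},C_5\}$-free
graph $G$, and let $U\subseteq N(S)$.  If some vertex $t$ is
anticomplete to $S$ and complete to $U$, then some vertex of $S$ is
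complete to $U$.
\end{lemma}
\noindent{\it Proof.} Let $s\in S$ have as many neighbors in $U$ as
possible, and suppose that $u\in U$ is not adjacent to $s$.  A
shortest path from $u$ to $s$ in $G[S\cup\{u\}]$ extends by $t$ to an
induced path.  As $G$ is $P_5$-free, the extended path has the form
$t$-$u$-$s'$-$s$.  Since $u$ is adjacent to $s'$ and not to $s$, the
choice of $s$ gives a vertex $u'\in U$ adjacent to $s$ and not to
$s'$.  The only possible chord of the cycle
$t$-$u$-$s'$-$s$-$u'$-$t$ is $uu'$, so $G$ contains $C_5$ or
$\overline{P_5}$, a contradiction.  $\Box$

\section{The split divide}\label{sec:sdiv}

Following~\cite{CELMMP}, we call a partition $(A,B,C,L,T)$ of $V(G)$,
in which $B$ and $T$ are allowed to be empty, a \emph{split divide} if:
\begin{itemize}
\item[(a)] $A$ and $C$ are big, $T$ is stable, and $A,C,T$ are
pairwise anticomplete;
\item[(b)] $B$ is complete to $A$, the set $L$ is non-empty, and every
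vertex of $L$ is mixed on $A$;
\item[(c)] $L$ is complete to $C$;
\item[(d)] some $a_0\in A$ is complete to $L$, and some $c_0\in C$ is
complete to $B$;
\item[(e)] $L$ is a clique;
\item[(f)] $L$ is complete to $B$;
\item[(g)] no vertex of $C$ is mixed on an anticomponent of $B$.
\end{itemize}
The conditions are listed in the order in which we shall prove them.

\begin{theorem}\label{thm:decomp}
If $G$ is a prime $\{P_5,\overline{P_5},C_5\}$-free graph and is not
split, then $G$ or $\overline{G}$ has a split divide.
\end{theorem}
\noindent{\it Proof.} Call a set of vertices \emph{remote} in a graph
if it is connected and anticomplete to both ends of some edge.  Among
all sets that are remote in $G$ or remote in $\overline{G}$, choose
one, $X$, of maximum size.  By Theorem~\ref{thm:folham}, one of
$G,\overline{G}$ contains $\overline{C_4}$, so $X$ exists and is big.
The statement is invariant under complementation, so we may assume
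that $X$ is remote in $G$.

Let $Y=N(X)$.  Then $X$ is a component of $G\setminus Y$, and since
$X$ is remote, $G\setminus Y$ has another big component $A$.  Let
\begin{quote}
$C$ be the union of the big components of $G\setminus Y$ other than $A$;\\
$T$ be the set of isolated vertices of $G\setminus Y$;\\
$L$ be the set of vertices of $Y$ that are mixed on $A$; and\\
$B=Y\setminus L$.
\end{quote}
These sets and $A$ partition $V(G)$, and (a) holds because
$X\subseteq C$.  We claim that:
\begin{equation}\label{eq:full}
\mbox{Every $y\in Y$ has a neighbor in every big component of $G\setminus Y$.}
\end{equation}
For the component $X$ this is the definition of $Y$.  If $y$ were
anticomplete to another big component, then $X\cup\{y\}$ would be
remote in $G$, contrary to the choice of $X$.  Thus (\ref{eq:full})
holds.

\medskip
\noindent\emph{Proof of (b).} By (\ref{eq:full}), $B$ is complete to
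$A$.  Since $G$ is prime, some vertex is mixed on $A$, and it lies in
$Y$.  So $L\neq\emptyset$.

\medskip
\noindent\emph{Proof of (c).} A vertex of $L$ is mixed on $A$, so by
Lemma~\ref{lem:mixed} it is not mixed on any component of $C$.  By
(\ref{eq:full}), it is complete to each of them.

\medskip
\noindent\emph{Proof of (d).} Any vertex of $X$ is anticomplete to $A$
and complete to $L$, so Lemma~\ref{lem:dom} gives a vertex $a_0\in A$
complete to $L$.  In turn, $a_0$ is anticomplete to $X$ and complete
to $B$, so Lemma~\ref{lem:dom} gives a vertex $c_0\in X$ complete
to~$B$.

\medskip
\noindent\emph{Proof of (e).} The set $X\cup\{a_0\}$ is anticonnected,
because $a_0$ has no neighbor in $X$, and it is complete to $L$.  If
$L$ had two non-adjacent vertices, then $X\cup\{a_0\}$ would be remote
in $\overline{G}$, contrary to the choice of $X$.

\medskip
\noindent\emph{Proof of (f).} Suppose that $\ell\in L$ and $b\in B$
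are non-adjacent.  There is an edge $aa'$ in $A$ such that $\ell$ is
adjacent to $a$ and not to $a'$.  The cycle
$c_0$-$\ell$-$a$-$a'$-$b$-$c_0$ has exactly one chord, namely $ab$, so
$G$ contains $\overline{P_5}$, a contradiction.

\medskip
\noindent\emph{Proof of (g).} Choose non-adjacent vertices $\ell\in L$
and $a\in A$.  The set $\{a,\ell\}$ is anticonnected and complete to
$B$, and every vertex of $C$ is mixed on it.  By
Lemma~\ref{lem:mixed}, no vertex of $C$ is mixed on an anticomponent
of $B$.  $\Box$

\section{Split unification}\label{sec:sunif}

We recall the operation introduced in~\cite{CMP,CELMMP}.  Take
pairwise disjoint sets $A,B,C,L,T$, with $A$ and $C$ non-empty, and
two further vertices $a^*,c^*$.  Let $G_1$ and $G_2$ be graphs with
vertex-sets $A\cup B\cup L\cup T\cup\{c^*\}$ and $B\cup C\cup L\cup
T\cup\{a^*\}$ respectively.  The pair $(G_1,G_2)$ is \emph{composable}
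if:
\begin{itemize}
\item
$G_1$ and $G_2$ induce the same graph on $B\cup L\cup T$, in which $L$
is a clique complete to $B$, and $T$ is stable;
\item
in $G_1$, the set $A\cup\{c^*\}$ is complete to $B$ and anticomplete
to $T$, the vertex $c^*$ is complete to $L$ and anticomplete to $A$,
and some $a_0\in A$ is complete to $L$;
\item
in $G_2$, the set $C\cup\{a^*\}$ is complete to $L$ and anticomplete
to $T$, the vertex $a^*$ is complete to $B$ and anticomplete to $C$,
some $c_0\in C$ is complete to $B$, and no vertex of $C$ is mixed on
an anticomponent of $B$.
\end{itemize}
The \emph{split unification} of such a pair is the union $G$ of
$G_1\setminus\{c^*\}$ and $G_2\setminus\{a^*\}$; in particular, $A$ is
anticomplete to $C$ in $G$.  We also say that $\overline{G}$ is
obtained from $\overline{G_1}$ and $\overline{G_2}$ by \emph{split
unification in the complement}.  Identifying $c^*$ with $c_0$ and
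$a^*$ with $a_0$ shows that
\begin{equation}\label{eq:blocks}
G_1\simeq G\setminus(C\setminus\{c_0\})
\quad\mbox{and}\quad
G_2\simeq G\setminus(A\setminus\{a_0\}).
\end{equation}

\begin{theorem}\label{thm:divuni}
A graph with a split divide is the split unification of two smaller
graphs, both isomorphic to induced subgraphs of it.
\end{theorem}
\noindent{\it Proof.} Given a split divide of $G$, define $G_1$ and
$G_2$ by (\ref{eq:blocks}), with $c^*$ a copy of $c_0$ and $a^*$ a
copy of $a_0$.  By (a)--(g), they form a composable pair whose split
unification is $G$.  They are smaller than $G$ because $C$ and $A$ are
big.  $\Box$

\begin{theorem}\label{thm:compfree}
Let $H$ be one of $P_5,\overline{P_5},C_5$.  The split unification $G$
of a composable pair $(G_1,G_2)$ contains $H$ if and only if $G_1$ or
$G_2$ does.
\end{theorem}
\noindent{\it Proof.} The ``if'' part follows from (\ref{eq:blocks}).
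For the converse, suppose that $G_1$ and $G_2$ are $H$-free and that
$G[W]\simeq H$.

If $W\cap C$ is complete to $W\cap B$, then no vertex of $W$ is mixed
on $W\cap C$.  As $H$ is prime, either $W\subseteq C$ or $|W\cap C|\le
1$.  In the first case $G_2$ contains $H$.  In the second case $G_1$
does, with $c^*$ replacing the vertex of $W\cap C$ if there is one.
Hence $W$ has non-adjacent vertices $b\in B$ and $c\in C$.  Exchanging
the roles of $(C,B,G_1,c^*)$ and $(A,L,G_2,a^*)$, we find that $W$
also has non-adjacent vertices $a\in A$ and $\ell\in L$.

Now $a$-$b$-$\ell$-$c$ is an induced path.  The neighbors on this path
of the fifth vertex $w$ of $W$ are one end if $H=P_5$, both ends if
$H=C_5$, and both ends and exactly one of $b,\ell$ if
$H=\overline{P_5}$.  In every case $w$ is adjacent to $a$ or $c$, so
$w\notin T$.  Hence $w$ is adjacent to $b$ (if $w\in A\cup L$) or to
$\ell$ (if $w\in B\cup C$), and so $H=\overline{P_5}$.  Being adjacent
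to both $a$ and $c$, the vertex $w$ lies in $B\cup L$.  It is
therefore adjacent to $\ell$ and not to $b$, which forces $w\in B$.
But then $c$ is mixed on the anticomponent of $B$ that contains $b$
and $w$, a contradiction.  $\Box$

\section{The main theorem}\label{sec:main}

We can now prove the structure theorem of~\cite{CELMMP}.

\begin{theorem}\label{thm:main}
A graph $G$ is $\{P_5,\overline{P_5}\}$-free if and only if it
satisfies at least one of the following:
\begin{itemize}
\item $G$ is split;
\item $G$ is a pentagon;
\item $G$ arises by substitution from smaller
$\{P_5,\overline{P_5}\}$-free graphs;
\item $G$ or $\overline{G}$ arises by split unification from smaller
$\{P_5,\overline{P_5}\}$-free graphs.
\end{itemize}
\end{theorem}
\noindent{\it Proof.} The class of $\{P_5,\overline{P_5}\}$-free
graphs is closed under taking complements and induced subgraphs.  It
contains the pentagon, and it contains all split graphs by
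Theorem~\ref{thm:folham}, because $P_5$ contains $\overline{C_4}$ and
$\overline{P_5}$ contains $C_4$.  It is closed under substitution,
since a prime induced subgraph either lies inside the substituted
graph or meets it in at most one vertex.  By
Theorem~\ref{thm:compfree}, it is closed under split unification.
This proves the ``if'' part.

Conversely, let $G$ be $\{P_5,\overline{P_5}\}$-free, and suppose that
none of the first three outcomes holds.  Then $G$ is prime and not
split, and it is $C_5$-free by Theorem~\ref{thm:fouquet}.  By
Theorem~\ref{thm:decomp}, $G$ or $\overline{G}$ has a split divide,
and Theorem~\ref{thm:divuni} gives the fourth outcome.  $\Box$

\medskip

Induction on the number of vertices, together with the closure
properties just noted, gives the constructive form of the theorem.

\begin{theorem}\label{thm:cor}
The $\{P_5,\overline{P_5}\}$-free graphs are exactly the graphs that
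can be built from pentagons and split graphs by a sequence of
substitutions, split unifications, and split unifications in the
complement.
\end{theorem}

The class of $C_5$-free graphs also contains all split graphs and has
the closure properties used above.  So the proof of
Theorem~\ref{thm:main}, with the appeal to Theorem~\ref{thm:fouquet}
omitted, gives the companion result of~\cite{CELMMP} as well.

\begin{theorem}
A graph $G$ is $\{P_5,\overline{P_5},C_5\}$-free if and only if it is
split, or it arises from smaller $\{P_5,\overline{P_5},C_5\}$-free
graphs by substitution, split unification, or split unification in the
complement.
\end{theorem}

\end{document}
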